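\documentclass[oribibl]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{algo}[theorem]{Algorithm}

\begin{document}

\title{\Large On Modifying a Graph into a Circle Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bouchet characterized circle graphs by three excluded vertex-minors, but their
minimal forbidden induced subgraphs can be arbitrarily large. We give an
algorithm that decides in $f(k)\,n^5$ time whether $k$ vertex deletions, edge
deletions and edge additions suffice to turn a graph into a circle graph. Each
kind of operation may have its own budget. Vertex deletion, edge deletion,
completion and editing to circle graphs are therefore all fixed-parameter
tractable.
\end{abstract}

\section{Introduction}

A {\em circle graph} has a vertex for each member of a set of chords of a
circle, and an edge for each two chords that cross. Cutting the circle open
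shows that these are also the overlap graphs of intervals on a line. They can be
recognized, and their chords found, in $O(n^2)$ time~\cite{Spin94}. They have
the place in the theory of vertex-minors that planar graphs have in the theory
of minors. The bipartite ones are the fundamental graphs of planar
graphs~\cite{Fray81}, and a class closed under vertex-minors has bounded
rank-width if and only if it omits some circle graph~\cite{GKMW23}.

A {\em modification problem} asks whether $k$ operations suffice to bring a
graph into a given class. It is {\em fixed-parameter tractable} if it can be
solved in $f(k)\,n^{O(1)}$ time for a computable function $f$. For circle
graphs, the problem is NP-complete when the operations delete
vertices~\cite{LY80} and when they change edges~\cite{BBD06}.
Edge modification problems are surveyed in~\cite{CDFG20}.

If a class has finitely many minimal forbidden induced subgraphs, one can find
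one of them and try every way of destroying it~\cite{Cai96}. This fails for
circle graphs, since every wheel with five or more spokes is a minimal forbidden
induced subgraph. Large obstructions have been overcome for vertex deletion to
planar graphs~\cite{MS12} and to interval graphs~\cite{CM15}. The results
closest to ours concern subclasses of the circle graphs: vertex deletion to
distance-hereditary graphs~\cite{EGK18} and to bipartite permutation
graphs~\cite{BDKNO22}, and editing to unit interval graphs~\cite{Cao17}. Logical
methods solve vertex deletion to any vertex-minor-closed class of bounded
rank-width~\cite{CMR00,CO07}. The circle graphs are the smallest
vertex-minor-closed class that those methods do not reach, and we know of no
earlier fixed-parameter algorithm for them under any of the three operations.

We give one that handles all three at once.

\begin{theorem}\label{thm:main}
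Let $G$ be a graph on $n$ vertices, and let $k = k_1+k_2+k_3$. In $f(k)\,n^5$
time, where $f$ is computable, one can turn $G$ into a circle graph by deleting
at most $k_1$ vertices, deleting at most $k_2$ edges and adding at most $k_3$
edges, or determine that this is impossible. This remains true if the
operations must avoid a given set of vertices.
\end{theorem}

Our approach resembles the way Lindzey and McConnell find obstructions to the
consecutive-ones property~\cite{LM13}. They order a set of rows that has the
property, and test one more row against that order. Rows with a connected
overlap graph force the order of their Venn classes up to reversal, so the new
row fails because of a constant number of columns. The rest of a large
obstruction is a path in the overlap graph, which serves only to hold the order
in place.

We make a similar distinction between a local conflict and a structure
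that forces an order. We draw all but a few vertices as chords, and test the
remaining vertices against the drawing. If part of the drawing is so well
connected that $k$ operations cannot cut it in two, its order stays forced after
the operations (Lemmas~\ref{lem:parts} and~\ref{lem:common}). An operation in
that part is then useful only near a conflict (Lemma~\ref{lem:local}), however
large the obstructions are. Parts that are poorly connected are handled with
Bouchet's theorem.

Several ingredients are borrowed. The initial drawing comes from iterative
compression~\cite{RSV04}. Descending through small cuts to a part that is small
or well connected is the method of Kawarabayashi and Thorup~\cite{KT11} and of
Chitnis et al.~\cite{CCHPP16}. Comparing sides of a cut by finitely many tests
follows Fellows and Langston~\cite{FL89}. The use of 4-regular graphs to study
circle graphs is classical~\cite{Bou94}, and McCarty uses them to describe
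vertices added to a circle graph~\cite{McCarty21}.

Our function $f$ is a tower of exponentials of constant height, so the theorem
classifies the problems but does not give a practical algorithm. We leave open
whether $f$ can be made single-exponential, and whether the problems have
polynomial kernels, as interval completion now does~\cite{SBX26}.

\section{Preliminaries}

An {\em instance} consists of a graph $G$, a set of {\em free} vertices, and
budgets $k_1,k_2,k_3$ with sum $k$. We assume $k \geq 1$, since $k=0$ is the
recognition problem. A vertex deletion {\em touches} that vertex, and an edge
deletion or addition touches both ends. A {\em solution} is a set of operations
that respects the budgets, touches only free vertices, and turns $G$ into a
circle graph. We assume that no edge operation touches a deleted vertex. A
solution touches at most $2k$ vertices, and it is {\em minimum} if no solution
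has fewer operations. To {\em freeze} a vertex is to remove it from the free
set. This is {\em safe} if it does not change whether a solution exists.

A {\em diagram} on a set $V$ is a cyclic word $D$ in which each element of $V$
occurs twice. The elements are {\em chords}, and their occurrences are
{\em letters}. Two chords {\em cross} if their letters alternate, and $D$ is a
diagram {\em of} the graph whose edges are the crossing pairs. It is {\em tidy}
if it is a concatenation of diagrams of the components of this graph. Every
circle graph has a tidy diagram.

For $R \subseteq V$, let $D[R]$ be the result of erasing the letters outside
$R$. A {\em gap} of $D[R]$ is a place between two consecutive letters of $D[R]$.
It is {\em occupied} in $D$ if an erased letter lies there. A {\em run} of $R$
is a maximal sequence of consecutive letters of $D$ that belong to $R$.

The {\em tour graph} of $D$ is the 4-regular multigraph on $V$ that has an edge
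for each two consecutive letters. Let $d_D(S)$ be the number of its edges that
leave $S$. A nonempty proper subset $S$ has $d_D(S)/2$ runs. As in any graph,
\begin{equation}\label{eq:submod}
d_D(S) = d_D(V \setminus S), \qquad
d_D(S \cap S') + d_D(S \cup S') \leq d_D(S) + d_D(S').
\end{equation}
Inserting a letter adds 0 or 2 to the number of edges that leave a set, so
\begin{equation}\label{eq:insert}
d_{D[R]}(S \cap R) \leq d_D(S) \leq d_{D[R]}(S \cap R) + 4\,|V \setminus R|.
\end{equation}

\begin{lemma}\label{lem:gap}
Suppose $Q$ induces a connected subgraph of the graph of $D$. Then
$d_{D[Q]}(S) \geq 4$ for every nonempty proper subset $S$ of $Q$. A chord
outside $Q$ that has no neighbor in $Q$ has both letters in one gap of $D[Q]$.
\end{lemma}
\begin{proof}
If $S$ had only one run in $D[Q]$, no chord of $S$ would cross a chord of
$Q \setminus S$. If a chord with no neighbor in $Q$ had its letters in different
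gaps, the chords of $Q$ on one side of it would form such a set $S$. \qed
\end{proof}

\begin{definition}
Let $D$ be a diagram of a connected graph. A {\em share} is a set $S$ with
$d_D(S)=4$. Write $D = \alpha_1\beta_1\alpha_2\beta_2$, where $\alpha_1$ and
$\alpha_2$ are the runs of $S$. A {\em mutation} of $S$ exchanges $\alpha_1$ and
$\alpha_2$, or reverses each of them, or does both.
\end{definition}

A mutation does not change the graph. Up to reversal of the whole diagram, every
mutation of $S$ is also a mutation of its complement. The next lemma extends the
uniqueness of the diagram of a prime circle graph~\cite{Bou87,GSH89}.

\begin{lemma}\label{lem:mutation}~\cite{CL07}
Up to reversal, any two diagrams of a connected graph are related by a sequence
of mutations.
\end{lemma}

The statement in~\cite{CL07} does not give names to the chords. To keep track of
the names of $n \geq 2$ chords, attach $in$ leaves to the $i$th chord in both
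diagrams. Every isomorphism then fixes the original chords. Erasing the leaves
turns each mutation into a mutation, a reversal or the identity.

The {\em local complement} $G*v$ is obtained by complementing the subgraph
induced by the neighbors of $v$. A {\em vertex-minor} is obtained by local
complementations and vertex deletions.

\begin{lemma}\label{lem:Bouchet}~\cite{Bou94}
Every vertex-minor of a circle graph is a circle graph. Every other graph has a
vertex-minor on at most eight vertices that is not a circle graph.
\end{lemma}

\begin{lemma}\label{lem:three}~\cite{Bou88,GO09}
Let $O$ be a vertex-minor of $G$, let $v$ be a vertex of $G$ that is not in $O$,
and let $u$ be any neighbor of $v$. Then $O$ is a vertex-minor of $G-v$, of
$(G*v)-v$, or of $(G*v*u*v)-v$.
\end{lemma}

The last tool is the enumeration of {\em important cuts}.

\begin{lemma}\label{lem:important}~\cite{Marx06},~\cite[Section 8.2]{Book15}
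Let $S_0$ and $T$ be disjoint sets of vertices in a multigraph of size $O(n)$.
Consider the sets that contain $S_0$, avoid $T$, and are left by at most $c$
edges. In $2^{O(c)}n$ time, one can list at most $4^c$ of them so that the
following holds. If $S$ is any such set, and every component of the subgraph
induced by $S$ meets $S_0$, then $S$ is contained in a listed set.
\end{lemma}

\section{Comparing two sides of a cut, given a labeling of their vertices}

A {\em labeled graph} is a graph in which each vertex has a label from
$\{1,\ldots,\ell\}$. A {\em context} is a graph $B$, together with a set $N_b$
of labels for each vertex $b$ and a symmetric relation $\tau$ on the labels. For
a labeled graph $L$, we form $L \oplus B$ from the disjoint union of $L$ and $B$
in two steps. We join each $b$ to the vertices of $L$ whose labels are in $N_b$.
We then complement the adjacency of each two vertices of $L$ whose labels are
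related by $\tau$.

Call a context {\em small} if it has at most $2^\ell+8$ vertices. The
{\em profile} of $L$ is the set of small contexts $B$, up to isomorphism, for
which $L \oplus B$ is a circle graph. It can be computed with one recognition
test for each small context.

\begin{lemma}\label{lem:profile}
If $L$ and $L'$ have the same profile, then for every context $B$, the graph
$L \oplus B$ is a circle graph if and only if $L' \oplus B$ is.
\end{lemma}
\begin{proof}
Let $B$ be a counterexample with the fewest vertices, where $L' \oplus B$ is a
circle graph and $L \oplus B$ is not. By Lemma~\ref{lem:Bouchet}, $L \oplus B$
has a vertex-minor $O$ on at most eight vertices that is not a circle graph.

Local complementation at a vertex $b$ of $B$ can be carried out on the context
alone. We replace the graph $B$ by $B*b$, replace $N_{b'}$ by
$N_{b'} \triangle N_b$ for each neighbor $b'$ of $b$ in $B$, and replace $\tau$
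by $\tau \triangle (N_b \times N_b)$. Deletion of $b$ also changes only the
context.

Suppose a vertex $v$ of $B$ is not in $O$ and has a neighbor $u$ in $B$. By
Lemma~\ref{lem:three}, operations at $u$ and $v$ give a smaller context $B'$
such that $O$ is a vertex-minor of $L \oplus B'$. The same operations show that
$L' \oplus B'$ is a vertex-minor of $L' \oplus B$, hence a circle graph. This
contradicts the choice of $B$.

The vertices of $B$ outside $O$ are therefore isolated in $B$. If two of them
have the same set of labels, they are nonadjacent twins in $L \oplus B$. A twin
can be added to any diagram as a parallel chord, so deleting one of the two
gives a smaller counterexample. It follows that $B$ has at most $2^\ell$
vertices outside $O$. Thus $B$ is small, and the profiles differ. \qed
\end{proof}

\section{Finding a Vertex to Freeze}\label{sect:freeze}

In this section, we are given an instance and a set $W$ of at most $k+1$
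vertices such that $H = G-W$ is a circle graph. Let $V$ be the vertex set of
$H$, let $D$ be a tidy diagram of $H$, and write $d$ for $d_D$. Let
\[
c = 250k^2, \qquad \ell = c^2\,2^{3k+1}.
\]
Let $N$ be the number of small contexts on $\ell$ labels, and let
\[
\theta = (2k+1)\,2^{4k^2}\ell^{2k}\,2^N, \qquad s = 2k\theta, \qquad
g = 4^c(s+1)^2.
\]
These numbers depend only on $k$. The notation $O_k(\cdot)$ hides a factor that
is a computable function of $k$.

\subsection{Sets with a small boundary and few free vertices}

\begin{lemma}\label{lem:few}
Suppose $A \subseteq V$ has $d(A) \leq 2c$, and has more than $s$ and fewer than
$g$ free vertices. In $O_k(n^2)$ time, we can find a free vertex that is safe to
freeze.
\end{lemma}
\begin{proof}
Put two vertices of $A$ in the same {\em class} if they have the same neighbors
in $G-A$. If $A \neq V$, then $A$ has at most $c$ runs, and the neighbors of
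$a \in A$ in $V \setminus A$ are determined by the runs that contain the letters
of $a$. Allowing for neighbors in $W$, there are at most $c^2 2^{k+1}$ classes.

Let $U = (u_1,\ldots,u_j)$ be a sequence of distinct free vertices of $A$, where
$0 \leq j \leq 2k$. Let $L_U$ be the graph $G[A \setminus U]$, with each vertex
labeled by its class and by the set of indices $i$ such that it is adjacent to
$u_i$. This uses at most $\ell$ labels. The {\em type} of $U$ consists of $j$,
the pairs of indices of adjacent members of $U$, the class of each $u_i$, and
the profile of $L_U$. There are at most $\theta$ types. We compute the type of
every sequence and keep one sequence of each type that occurs. The kept
sequences contain at most $s$ vertices, so we can choose a free vertex of $A$
that is in none of them.

Suppose a solution exists. Let $U$ list the vertices of $A$ that it touches, and
let $U' = (u'_1,\ldots,u'_j)$ be the kept sequence of the same type. Replace
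$u_i$ by $u'_i$ in every operation. Because the types agree, this maps edges to
edges and nonedges to nonedges, so the budgets are respected. The original
operations produce $L_U \oplus B$, where $B$ is a context on the surviving
vertices of $U$ and $G-A$, with $\tau$ empty. The new operations produce a graph
isomorphic to $L_{U'} \oplus B$. By Lemma~\ref{lem:profile} they are a solution,
and they do not touch the chosen vertex. \qed
\end{proof}

\subsection{Sets that no small cut divides}

\begin{definition}
Let $\Gamma \subseteq V$ have $g$ elements. A set is {\em light} if it contains
at most $s$ elements of $\Gamma$. The set $\Gamma$ is {\em unbreakable} if, for
every $S \subseteq V$ with $d(S) \leq c$, one of $S$ and $V \setminus S$ is
light.
\end{definition}

Fix an unbreakable set $\Gamma$, and disjoint subsets $T_0,\ldots,T_s$ of
$\Gamma$, each of size $s+1$. The following hold for every $S \subseteq V$ with
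$d(S) \leq c$.
\begin{description}
\item[(L1)] $S$ is light if and only if it avoids some $T_j$.
\item[(L2)] If $S$ is a union of at most $10k$ light sets, then $S$ is light.
\end{description}
Indeed, a light set cannot meet all $s+1$ sets $T_j$. If $S$ avoids some $T_j$,
or is a union of at most $10k$ light sets, then $V \setminus S$ is not light,
so $S$ is.

Through Lemma~\ref{lem:local}, we consider a fixed solution, which is not known
to the algorithm. Let $Y$ be the set of vertices that it touches, and let $G'$
be the circle graph that it produces. We first show that $G'$ has a diagram that
mostly agrees with $D$.

\begin{lemma}\label{lem:component}
Some component of $H-Y$ has a vertex set $Q$ such that $V \setminus Q$ is light
and $d(Q) \leq 16k+4$.
\end{lemma}
\begin{proof}
Write $D$ as a linear word in which each component of $H$ is consecutive. Number
the components $Q_1,Q_2,\ldots$ of $H-Y$ in the order of their first letters. By
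Lemma~\ref{lem:gap}, each lies in one gap of any other, so no two of them have
letters that alternate in the pattern $Q_i,Q_l,Q_i,Q_l$.

Let $U_j = Q_1 \cup \cdots \cup Q_j$. Consider a run $\gamma$ of
$V \setminus U_j$ that lies between two letters of $U_j$ in the linear word. We
claim that it contains a letter of $Y$. Suppose not. Let $Q_h$ and $Q_i$ contain
the letters just before and just after $\gamma$, and let $Q_l$ be any component
with a letter in $\gamma$. Since $h,i \leq j < l$, both $Q_h$ and $Q_i$ begin
before $Q_l$. A letter of $Q_l$ before $\gamma$ would make it alternate with
$Q_h$, and a letter after $\gamma$ would make it alternate with $Q_i$. Thus
$\gamma$ contains both letters of each of its chords, and these chords form a
union of components of $H$. But $Q_i$ has letters on both sides of $\gamma$,
which contradicts the way the word was written.

Since $Y$ has at most $4k$ letters, $V \setminus U_j$ has at most $4k+1$ runs in
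the cyclic word, and $d(U_j) \leq 8k+2$. The set $V \setminus Y$ is not light,
so there is a least $j$ such that $U_j$ is not light. Let $Q = Q_j$. Then
$V \setminus Q$ is the union of the light sets $U_{j-1}$ and $V \setminus U_j$.
The lemma follows from (\ref{eq:submod}) and (L2). \qed
\end{proof}

The parts in the next lemma have the role that Venn classes have
in~\cite{LM13}. Their order is forced, though the order inside them is not.

\begin{lemma}\label{lem:parts}
The set $Q$ can be partitioned into light shares $P_1,\ldots,P_r$ of $D[Q]$ with
the following property. Every diagram of $H[Q]$, or its reverse, is obtained
from $D[Q]$ by replacing the two runs of each $P_i$ with two nonempty words in
the letters of $P_i$.
\end{lemma}
\begin{proof}
Let $P \subseteq Q$. An edge of the tour graph of $D$ that leaves $P$ either
leaves $Q$ or is an edge of the tour graph of $D[Q]$. Therefore,
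\begin{equation}\label{eq:inQ}
d(P) \leq d(Q) + d_{D[Q]}(P).
\end{equation}
In particular, a share $P$ of $D[Q]$ has $d(P) \leq c$, so $P$ or
$Q \setminus P$ is light.

The set $Q$ contains more than $3s$ elements of $\Gamma$, so it is not a union
of three light sets. Each chord of $Q$ is a light share. If two light shares
intersect, their union is a share, by (\ref{eq:submod}) and Lemma~\ref{lem:gap},
and it is light, by (L2). The maximal light shares therefore partition $Q$ into
{\em parts} $P_1,\ldots,P_r$, and $r \geq 4$.

Call a diagram of $H[Q]$ {\em similar} if it is obtained from $D[Q]$ by the
replacements in the statement. Let $E$ be similar, and let $S$ be a share of
$E$. We claim that $S$ or $Q \setminus S$ lies in a single part. Otherwise,
since $r \geq 4$, there are four distinct parts of which the first two meet $S$
and the last two meet $Q \setminus S$. Take in turn each part $P$ that meets
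both $S$ and $Q \setminus S$. Replace $S$ by $S \cup P$ if $P$ is one of the
first two, and by $S \setminus P$ otherwise. Throughout, $S$ meets the first two
parts and its complement meets the last two. Each step adds the share $P$ to a
share that it meets, namely $S$ or $Q \setminus S$, so $S$ remains a share by
(\ref{eq:submod}) and Lemma~\ref{lem:gap}. At the end, $S$ and $Q \setminus S$
are each a union of two or more parts. They are then shares of $D[Q]$ as well.
One of them is light, which contradicts the maximality of the parts.

Up to reversal, every mutation of $E$ is thus a mutation of a subset of one
part, and its result is again similar. Since $D[Q]$ is similar,
Lemma~\ref{lem:mutation} completes the proof. \qed
\end{proof}

\begin{lemma}\label{lem:common}
There are a set $R \subseteq V \setminus Y$ and a diagram $D'$ of $G'$ such
that:
\begin{itemize}
\item $V \setminus R$ is light and $d(R) \leq 60k$;
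\item $D'[R] = D[R]$, and at most $30k$ of its gaps are occupied in $D'$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with a tidy diagram $D'$ of $G'$. Since $G'-(W \cup Y) = H-Y$, the word
$D'[Q]$ is a diagram of $H[Q]$. After reversing $D'$ if necessary, we may assume
that $D'[Q]$ is obtained from $D[Q]$ as in Lemma~\ref{lem:parts}.

Consider an occupied gap of $D'[Q]$ that has no letter of $W \cup Y$. By
Lemma~\ref{lem:gap}, it contains both letters of each of its chords, so these
chords form a union of components of $G'$. Since $D'$ is tidy, there is at most
one such gap. The number of occupied gaps is therefore at most
$2|W \cup Y|+1 \leq 6k+3$.

Call a part {\em dirty} if one of these gaps lies inside one of its two runs in
$D'[Q]$, and {\em clean} otherwise. At most $6k+3$ parts are dirty. Each run of
a clean part $P$ is consecutive in $D'$. Replace the two runs with the
corresponding runs of $P$ in $D[Q]$. This does not change the crossings inside
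$P$. Whether a chord of $P$ crosses a given chord outside $P$ depends only on
whether it has a letter in each run. As $H[Q]$ is connected, the chords that do
are exactly those with a neighbor in $Q \setminus P$, both before and after the
replacement. Thus $D'$ remains a diagram of $G'$.

Do this for every clean part, and let $R$ be the union of the clean parts. Then
$D'[R] = D[R]$. By (\ref{eq:inQ}), $d(R) \leq 16k+4+4(6k+3) \leq 60k$. The set
$V \setminus R$ is a union of at most $6k+4$ light sets, so it is light by (L2).
An occupied gap of $D'[R]$ contains an occupied gap of $D'[Q]$ or a run of a
dirty part, so there are at most $3(6k+3) \leq 30k$ of them. \qed
\end{proof}

We can now test the vertices of $W$ against $D$.

\begin{definition}
A {\em placement} of $w \in W$ is a way of inserting two letters $w$ into $D$.
Its {\em conflicts} are the chords of $V$ that cross $w$ but are not adjacent to
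it in $G$, or are adjacent to it but do not cross it.
\end{definition}

\begin{algo}\label{alg:vertex}
Find a vertex of an unbreakable set that no minimum solution touches
\begin{tabbing}
fin\=dVe\=rtex($\Gamma$) \\
\> For each $w \in W$, look for a placement of $w$ and a light set
   $S_w \subseteq V$ \\
\>\> that contains its conflicts and has $d(S_w) \leq 60k$. \\
\> Let $W^*$ be the set of vertices for which these exist. \\
\> Let $D^*$ be the result of inserting all of the chosen placements into $D$. \\
\> Let $S_0$ be the union of $W^*$ and the sets $S_w$ for $w \in W^*$. \\
\> For each $T_j$ that avoids $S_0$, apply Lemma~\ref{lem:important} to $S_0$,
   $T_j$ and $c$ \\
\>\> in the tour graph of $D^*$. \\
\> Return a vertex of $\Gamma$ that is in none of the listed sets.
\end{tabbing}
\end{algo}

Letters inserted at the same place may be put in any order. Let
$V^* = V \cup W^*$, and write $d^*$ for $d_{D^*}$. By construction:
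\begin{description}
\item[(C)] If two chords of $D^*$ are not both in $S_0$, they cross in $D^*$ if
and only if they are adjacent in $G$.
\end{description}

Every vertex of $G'$ is in $V^*$. To see this, suppose the solution does not
delete $w \in W$. Take $R$ and $D'$ from Lemma~\ref{lem:common}, and place $w$
in the gaps of $D[R]$ that it occupies in $D'$. Since $R$ is untouched, all
conflicts lie in $V \setminus R$, which is a valid choice of $S_w$.

\begin{definition}
Let $D'$ be the diagram of Lemma~\ref{lem:common}. A {\em frame} is a set
$F \subseteq V \setminus (Y \cup S_0)$ such that $V \setminus F$ is light,
together with factorizations
\[
D^* = \alpha_1\beta_1 \cdots \alpha_t\beta_t, \qquad
D' = \alpha_1\beta'_1 \cdots \alpha_t\beta'_t, \qquad 1 \leq t \leq c/2,
\]
in which the words $\alpha_i$ are nonempty and contain exactly the letters of
$F$. The possibly empty words $\beta_i$ and $\beta'_i$ are {\em slot} $i$ of
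their diagrams. The {\em span} of a chord with letters in slots $i$ and $j$ is
$\{i,j\}$ if $i \neq j$, and is empty if $i=j$.
\end{definition}

\begin{lemma}\label{lem:frame}
There is a frame $F$ such that every vertex of $G'-F$ has the same span in $D^*$
as in $D'$.
\end{lemma}
\begin{proof}
We first show that a frame exists. Take $R$ from Lemma~\ref{lem:common}, and let
$F = R \setminus S_0$. The set $V \setminus F$ is the union of $V \setminus R$
and at most $k+1$ sets $S_w$. Thus $d(F) \leq 60k(k+2) \leq 180k^2$, and
$V \setminus F$ is light by (L2). By (\ref{eq:insert}), $d^*(F) \leq 188k^2$, so
at most $94k^2$ gaps of $D[F]$ are occupied in $D^*$. Since $D'[R] = D[R]$, any
other gap that is occupied in $D'$ contains a letter outside $R$, and there are
at most $30k$ of these. Cutting at all of these gaps, or at an arbitrary gap if
there are none, gives factorizations with $t \leq 124k^2 \leq c/2$.

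Now choose a frame $F$ with $t$ as small as possible. Suppose a vertex $v$ of
$G'-F$ has different spans in the two diagrams. Their symmetric difference $J$
has two or four elements. Color $\alpha_1,\ldots,\alpha_t$ with two colors,
changing color exactly at the slots in $J$. Both colors occur.

A chord of $F$ crosses $v$ exactly when an odd number of slots of the span of
$v$ lie between its letters. If its letters had different colors, it would
therefore cross $v$ in just one of $D^*$ and $D'$. This is impossible, by (C)
and because $F$ is untouched. The colors thus partition $F$ into nonempty sets
$F_1$ and $F_2$, each with $d(F_i) \leq d^*(F_i) \leq 2t \leq c$. Since $\Gamma$
is unbreakable, one of them, say $F_2$, is light. By (L2), $V \setminus F_1$ is
light. Merging each $\alpha_i$ of $F_2$ with the slots on either side of it
makes $F_1$ a frame with fewer slots, a contradiction. \qed
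\end{proof}

\begin{lemma}\label{lem:local}
If the solution is minimum, then $Y \cap V$ is contained in a light set $S$ such
that $S_0 \subseteq S \subseteq V^*$, $d^*(S) \leq c$, and every component of
the subgraph induced by $S$ in the tour graph of $D^*$ meets $S_0$.
\end{lemma}
\begin{proof}
Let $F$ be the frame of Lemma~\ref{lem:frame}. The set $V^* \setminus F$ is
light, contains $S_0$ and $Y \cap V$, and is left by at most $2t \leq c$ edges.
Consider the components of the subgraph that it induces in the tour graph of
$D^*$. Let $S$ be the union of those that meet $S_0$, and let $C$ be the union
of the others. It suffices to show that the solution touches no vertex of $C$.

Each nonempty $\beta_i$ is a walk in this subgraph, so either all or none of its
letters belong to $C$. Let $I$ be the set of indices $i$ such that $\beta_i$ has
a letter of $C$. Form $D''$ from $D'$ by erasing the letters of $C$ and then
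appending $\beta_i$ to the end of slot $i$, for each $i \in I$. This is a
diagram on $V(G') \cup C$. Two chords outside $C$ cross in $D''$ if and only if
they are adjacent in $G'$.

We claim that a chord $u \in C$ crosses another chord $v$ in $D''$ if and only
if it does in $D^*$. If $v \in C \cup F$, this holds because
$D''[C \cup F] = D^*[C \cup F]$. Otherwise, $v$ has the same span in $D^*$, $D'$
and $D''$, and its letters in $D^*$ are in slots outside $I$. There are two
cases.
\begin{enumerate}
\item The span of $v$ is empty. In $D^*$, both letters of $v$ are in one slot
that has no letter of $C$. In $D''$, they are in one slot and precede any
appended word. Thus $v$ crosses $u$ in neither diagram.
\item The span of $v$ is nonempty. Then $v$ has the same two slots in both
diagrams, and they are outside $I$. The chord $u$ also has the same slots in
both, and they are in $I$. The slots determine whether the chords cross.
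\end{enumerate}

By the claim and (C), each chord of $C$ crosses exactly those chords of $D''$ to
which it is adjacent in $G$. Therefore, $D''$ is a diagram of the graph obtained
from $G$ by performing only the operations that touch no vertex of $C$. These
operations are a solution. Since the given solution is minimum, they are all of
it. \qed
\end{proof}

\begin{lemma}\label{lem:many}
If $\Gamma$ is unbreakable, then Algorithm~\ref{alg:vertex} takes $O_k(n^3)$
time and returns a vertex of $\Gamma$ that no minimum solution touches.
\end{lemma}
\begin{proof}
Every listed set is light, by (\ref{eq:insert}) and (L1). Together they contain
at most $(s+1)4^c s < g$ elements of $\Gamma$, so there is a vertex to return.
For any minimum solution, the set $S$ of Lemma~\ref{lem:local} is light and
avoids some $T_j$. By Lemma~\ref{lem:important}, it is contained in a listed
set. The returned vertex is therefore untouched.

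Each $w$ has $O(n^2)$ placements, and the conflicts of a placement can be found
in $O(n)$ time. By (L1), a set $S_w$ exists for that placement if and only if,
for some $j$, the conflicts avoid $T_j$ and can be separated from it by at most
$60k$ edges of the tour graph of $D$. This is a flow problem that takes $O(kn)$
time. The other steps take $O_k(n)$ time. \qed
\end{proof}

\section{Finding a Solution}

It remains to find a set to which Lemma~\ref{lem:few} or Lemma~\ref{lem:many}
applies, and to supply $W$. We keep the notation of Section~\ref{sect:freeze}.
Freezing does not change the graph, so the same diagram $D$ is used throughout.

\begin{algo}\label{alg:freeze}
Find a vertex to freeze when $V$ has more than $s$ free vertices
\begin{tabbing}
fre\=eze\=Ste\=p($D$) \\
\> $A := V$ \\
\> While $A$ has at least $g$ free vertices \\
\>\> Let $\Gamma$ be a set of $g$ free vertices of $A$. \\
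\>\> If $\Gamma$ is unbreakable, return findVertex($\Gamma$). \\
\>\> Find $S \subseteq V$ with $d(S) \leq c$ such that neither $S$ nor
     $V \setminus S$ is light. \\
\>\> Replace $A$ by whichever of $A \cap S$ and $A \setminus S$ has the
     smaller value of $d$. \\
\> Return the vertex that Lemma~\ref{lem:few} gives for $A$.
\end{tabbing}
\end{algo}

\begin{lemma}\label{lem:freeze}
Algorithm~\ref{alg:freeze} takes $O_k(n^3)$ time and returns a free vertex that
is safe to freeze.
\end{lemma}
\begin{proof}
The loop maintains the invariant that $d(A) \leq 2c$ and that $A$ has more than
$s$ free vertices. This holds initially, since $d(V)=0$. When $A$ is divided,
both pieces contain more than $s$ elements of $\Gamma$, and
\[
d(A \cap S) + d(A \setminus S) \leq d(A) + 2d(S) \leq 4c.
\]
The chosen piece therefore satisfies the invariant. It is smaller than $A$, so
there are at most $n$ iterations.

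To test whether $\Gamma$ is unbreakable, and to find $S$ if it is not, we try
every pair of disjoint $(s+1)$-element subsets of $\Gamma$ and look for a cut of
at most $c$ edges between them. This takes $O_k(n)$ time. The rest follows from
Lemmas~\ref{lem:few} and~\ref{lem:many}. \qed
\end{proof}

\begin{lemma}\label{lem:compress}
Given an instance and a set $W$ of at most $k+1$ vertices such that $G-W$ is a
circle graph, we can find a solution, or determine that there is none, in
$O_k(n^4)$ time.
\end{lemma}
\begin{proof}
Compute a tidy diagram of $G-W$. Freeze vertices with
Algorithm~\ref{alg:freeze} until $V$ has at most $s$ free vertices. Including
those in $W$, at most $s+k+1$ free vertices remain. Try every set of operations
on them that respects the budgets, and test whether the result is a circle
graph. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Number the vertices $v_1,\ldots,v_n$, and let $G_i$ be the subgraph induced by
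the first $i$ of them. For $i = 1,\ldots,n$, we look for a set $W_i$ of at most
$k$ vertices such that $G_i-W_i$ is a circle graph, starting from
$W_0 = \emptyset$. To do this, we apply Lemma~\ref{lem:compress} to $G_i$, with
all vertices free, budgets $(k,0,0)$, and $W = W_{i-1} \cup \{v_i\}$.

If some $W_i$ does not exist, the given instance has no solution. Indeed, a
solution would yield such a set for every $i$, consisting of its deleted
vertices and one end of each pair that it changes, restricted to $G_i$.
Otherwise, we apply Lemma~\ref{lem:compress} to the given instance with
$W = W_n$. The lemma is used at most $n+1$ times. \qed
\end{proof}

The option of protecting vertices gives one more consequence. A graph is a
{\em permutation graph} if and only if adding a vertex adjacent to all others
makes it a circle graph, since the two sides of the new chord give the two
orders of a permutation model. Applying Theorem~\ref{thm:main} with the new
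vertex frozen shows that vertex deletion to permutation graphs is
fixed-parameter tractable, a question left open in~\cite{BDKNO22}.

\end{document}
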